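\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\def\cm{\operatorname{\mathsf{CM}}}
\def\lcm{\operatorname{\mathsf{\underline{CM}}}}
\def\cok{\operatorname{Cok}}
\def\ds{\operatorname{\mathsf{D_{sg}}}}
\def\mf{\operatorname{\mathsf{MF}}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\pd{\operatorname{pd}}
\def\radius{\operatorname{radius}}
\def\size{\operatorname{size}}
\def\syz{\Omega}
\def\E{\mathcal{E}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Z{\mathcal{Z}}

\begin{document}
\title[The radius bound for extensions of matrix factorizations]{A short proof of the radius bound\\for extensions of matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
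\subjclass[2020]{13C14, 13C60, 13D09}
\keywords{dimension, hypersurface, matrix factorization, radius, singularity category, size, syzygy}
\begin{abstract}
Let $x_1,\dots,x_n$ be non-zerodivisors of a commutative noetherian ring.
A theorem of Shimada and Takahashi bounds the radius of the category of iterated extensions of matrix factorizations of $x_1,\dots,x_n$ by one plus the largest dimension of the $n$ categories of matrix factorizations.
We give a short, self-contained proof of this theorem.
It replaces the block matrix reductions of the original proof with a telescoping sum, and otherwise needs only Schanuel's lemma and the horseshoe lemma.
\end{abstract}
\maketitle

\section{Introduction}

The dimension of a triangulated category, due to Rouquier \cite{R}, counts the cones needed to build the category from one object.
The dimension, radius and size of a category of modules, due to Dao and Takahashi \cite{radius,dim}, count extensions in a similar way.
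This paper concerns these invariants for categories built from matrix factorizations.

We first fix notation.
Let $S$ be a commutative noetherian ring, and write $\mod S$ for the category of finitely generated $S$-modules.
For a non-zerodivisor $x\in S$, let $\mf(x)$ be the full subcategory of $\mod S/(x)$ whose objects have a resolution $0\to S^a\to S^b\to M\to0$ over $S$.
These modules are the cokernels of the matrix factorizations of $x$ in the sense of Eisenbud \cite{E}.
For non-zerodivisors $x_1,\dots,x_n$, the category of iterated extensions $\mf(x_1)\ast\cdots\ast\mf(x_n)$ consists of the $S$-modules $M$ that have a filtration
$$
0=M_0\subseteq M_1\subseteq\cdots\subseteq M_n=M\quad\text{with}\quad M_i/M_{i-1}\in\mf(x_i)\text{ for all }i.
$$
It is viewed as a full subcategory of $\mod S/(x_1\cdots x_n)$.

Our purpose is to give a simple proof of the theorem below.
The inequality between its two ends is the main theorem of Shimada and Takahashi \cite[Theorem 1.1]{ST}, who also note that the radius can be replaced with the size \cite[Remark 2.7]{ST}.

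\begin{thm}\label{main}
Let $x_1,\dots,x_n$ be non-zerodivisors of a commutative noetherian ring $S$, and put $\E=\mf(x_1)\ast\cdots\ast\mf(x_n)$.
Then
$$
\radius\E\le\size\E\le\sup_{1\le i\le n}\{\size\mf(x_i)\}+1\le\sup_{1\le i\le n}\{\dim\mf(x_i)\}+1.
$$
\end{thm}

The only earlier proof we know of is that of \cite{ST}, and we keep its plan: trade a filtration of length $n$ for a single short exact sequence, and use periodicity to pass between different quotient rings of $S$.
That proof has two long steps.
The first constructs the short exact sequence by row and column operations on a matrix with $(2n-1)\times(2n-1)$ blocks \cite[Lemma 2.3]{ST}.
The second determines how the operation $\cok A\mapsto\cok(xA)$, which appears in that sequence, behaves under changes of presentation, direct summands and extensions \cite[Remark 2.4 and Lemma 2.5]{ST}.

We work with a syzygy of the filtered module instead of the module itself.
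Lifting the filtration to a free module produces a syzygy with an evident submodule, and taking successive differences identifies the quotient.
This replaces the first step.
The submodule is a direct sum of ordinary syzygies of the factors $M_i/M_{i-1}$, so the second step reduces to the lemmas of Schanuel and the horseshoe.

For completeness we include the application to singularity categories given in \cite[Corollary 1.2]{ST}, which extends a result of Kawasaki, Nakamura and Shimada \cite[Theorem 4.5]{KNS}.
Here $\ds(R)$ stands for the bounded derived category of $\mod R$ modulo the perfect complexes.

\begin{cor}[Shimada--Takahashi]\label{curve}
If $x_1,\dots,x_n$ are nonzero non-units of a two-dimensional regular local ring $S$, then
$$
\dim\ds(S/(x_1\cdots x_n))\le\sup_{1\le i\le n}\{\dim\ds(S/(x_i))\}+1.
$$
\end{cor}

Section 2 contains the definitions and both proofs, neither of which relies on a result of \cite{ST}.

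\section{Proofs of the results}

In what follows, rings are commutative and noetherian, modules are finitely generated, and subcategories are full and closed under isomorphism.
A {\em syzygy} of an $R$-module $M$ is a module isomorphic to the kernel of a surjection from a projective $R$-module onto $M$.
We write $\syz_RM$ or $\syz M$ for any one of them.
By Schanuel's lemma, two syzygies of $M$ become isomorphic after adding projective summands.
By the horseshoe lemma, an exact sequence $0\to X\to Y\to Z\to0$ yields an exact sequence $0\to\syz X\to\syz Y\to\syz Z\to0$ of suitable syzygies.

We start with Eisenbud's periodicity \cite{E}, in the form that we need.

\begin{prop}\label{period}
Let $x\in S$ be a non-zerodivisor, and let $N\subseteq W$ be projective $S$-modules with $xW\subseteq N$.
Then $W/N$ and $N/xW$ are syzygies of each other over $S/(x)$.
\end{prop}

\begin{proof}
The surjection $W/xW\to W/N$ has kernel $N/xW$.
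The surjection $N/xN\to N/xW$ has kernel $xW/xN$, which is isomorphic to $W/N$ because $x$ is a non-zerodivisor on $W$.
\end{proof}

The next lemma is the heart of the proof, and takes the place of \cite[Lemma 2.3]{ST}.
The map $\delta$ in it is the familiar telescoping map.
Chains of free modules similar to the chain $(L_i)$ below occur in Tribone's work \cite{T} on matrix factorizations with several factors.

\begin{lem}\label{key}
Let $x_1,\dots,x_n\in S$ be non-zerodivisors.
Put $y_0=1$, $y_i=x_1\cdots x_i$, $R_i=S/(x_i\cdots x_n)$ and $R=S/(y_n)$.
Let $0=M_0\subseteq\cdots\subseteq M_n=M$ be $S$-modules with $V_i:=M_i/M_{i-1}\in\mf(x_i)$ for $1\le i\le n$.
Then $M$ is a syzygy of an $R$-module $C$ that fits into an exact sequence
$$
0\to\bigoplus_{i=1}^n\syz_{R_i}V_i\to C\to\bigoplus_{i=1}^nP_i\to0,
$$
where $P_i$ is a projective $S/(y_{i-1})$-module.
\end{lem}

\begin{proof}
Take a surjection from a free $S$-module $F$ onto $M$, and let $L_i\subseteq F$ be the preimage of $M_i$, so that $L_i/L_{i-1}\cong V_i$.
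As $L_n=F$ and $\pd_SV_i\le1$, descending induction and Schanuel's lemma show that every $L_i$ is projective.
As $x_iL_i\subseteq L_{i-1}$, we have two chains
$$
L_0\subseteq L_1\subseteq\cdots\subseteq L_n,\qquad
y_0L_0\supseteq y_1L_1\supseteq\cdots\supseteq y_nL_n.
$$
Consider the following submodules of $F^n$:
$$
W=\bigoplus_{i=1}^nL_i,\qquad U=\bigoplus_{i=1}^nL_{i-1},\qquad Y=\bigoplus_{i=1}^ny_{i-1}L_{i-1}.
$$
Let $N$ be the kernel of the surjection $W\to F/L_0\cong M$ that sends $(a_1,\dots,a_n)$ to the class of $a_1+\cdots+a_n$.
The map
$$
\delta:F^n\to F^n,\qquad(b_1,\dots,b_n)\mapsto(b_1-b_2,\,\dots,\,b_{n-1}-b_n,\,b_n)
$$
is an automorphism, whose inverse sends $(a_i)_i$ to $(a_i+\cdots+a_n)_i$.
We claim that
$$
\delta(U)=N\qquad\text{and}\qquad\delta(Y)=Y.
$$
If $b\in U$, then $\delta(b)$ lies in $W$, and its coordinates add up to $b_1\in L_0$.
Conversely, if $a\in N$, then
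$$
a_i+\cdots+a_n=(a_1+\cdots+a_n)-(a_1+\cdots+a_{i-1})\in L_{i-1}
$$
for every $i$.
This proves the first equality.
The second holds because the summands of $Y$ form a descending chain, so that both $\delta$ and $\delta^{-1}$ map $Y$ into itself.

Since $y_nL_i\subseteq y_iL_i\subseteq y_{i-1}L_{i-1}$, we have $y_nW\subseteq Y=\delta(Y)\subseteq\delta(U)=N$.
The modules $W$ and $N\cong U$ are projective, so Proposition \ref{period} shows that $M\cong W/N$ is a syzygy of the $R$-module $C:=N/y_nW$.
The required sequence is
$$
0\to Y/y_nW\to C\to N/Y\to0.
$$
Indeed, $N/Y=\delta(U)/\delta(Y)\cong U/Y$ is the direct sum of the projective $S/(y_{i-1})$-modules $P_i:=L_{i-1}/y_{i-1}L_{i-1}$.
Cancelling the non-zerodivisor $y_{i-1}$ in the $i$th summand gives
$$
Y/y_nW\cong\bigoplus_{i=1}^nL_{i-1}/x_i\cdots x_nL_i,
$$
and the $i$th summand here is the kernel of the surjection from the projective $R_i$-module $L_i/x_i\cdots x_nL_i$ onto $V_i$.
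\end{proof}

It remains to count extensions, for which we recall the notation of \cite{radius,dim}.
Let $R$ be any ring, $G$ an $R$-module, and $\X,\Y$ subcategories of $\mod R$.
\begin{enumerate}[(a)]
\item
$|\X|$ is the closure of $\X$ under finite direct sums and direct summands.
\item
$[\X]$ is the closure of $\X\cup\{R\}$ under finite direct sums, direct summands and syzygies.
\item
$\X\circ\Y$ consists of the middle terms of the exact sequences $0\to X\to E\to Y\to0$ of $R$-modules with $X\in\X$ and $Y\in\Y$.
\item
Starting from $|G|_1=|\{G\}|$ and $[G]_1=[\{G\}]$, one sets, for $r\ge2$,
$$
|G|_r=\bigl|\,|G|_{r-1}\circ|G|_1\bigr|,\qquad[G]_r=\bigl[\,[G]_{r-1}\circ[G]_1\bigr].
$$
\item
$\size\X$, $\radius\X$ and $\dim\X$ are the infima of the integers $d\ge0$ for which some $R$-module $G$ satisfies $\X\subseteq|G|_{d+1}$, $\X\subseteq[G]_{d+1}$ and $\X=[G]_{d+1}$, respectively.
\end{enumerate}
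A superscript, as in $|G|_r^R$, indicates the ring.
Both $|G|_r$ and $[G]_r$ increase with $r$, and $|G|_r\subseteq[G]_r$.
If $R'$ is a quotient ring of $R$ and $G$ is an $R'$-module, then
$$
|G|_r^{R'}\subseteq|G|_r^R,
$$
since an exact sequence of $R'$-modules is also one of $R$-modules.
We use these inclusions freely.

The following facts are standard; compare the proof of \cite[Proposition 2.2(1)]{radius} for the first, and \cite[Lemma 2.6]{ST} for the second.

\begin{lem}\label{horse}
Let $G$ be an $R$-module and $r\ge1$.
\begin{enumerate}[\rm(1)]
\item
Every syzygy of a module in $|G|_r$ belongs to $|\syz G\oplus R|_r$.
\item
If $G$ and $G'$ are syzygies of each other, then $[G]_r\subseteq|G\oplus G'\oplus R|_r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Z_r$ consist of the modules $X$ with $\syz X\in|\syz G\oplus R|_r$.
By Schanuel's lemma, this condition does not depend on the choice of $\syz X$.
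As $\syz X\oplus\syz X'$ is a syzygy of $X\oplus X'$, we have $|\Z_r|=\Z_r$.
Clearly $G\in\Z_1$, and the horseshoe lemma gives $\Z_{r-1}\circ\Z_1\subseteq\Z_r$ for $r\ge2$.
Hence $|G|_r\subseteq\Z_r$ by induction.

(2) Put $H=G\oplus G'\oplus R$.
We may take $\syz H=G'\oplus G$, so $|H|_r$ is closed under syzygies by (1).
Thus $\X\subseteq|H|_r$ implies $[\X]\subseteq|H|_r$.
The assertion follows by induction on $r$, taking $\X=\{G\}$ for $r=1$ and $\X=[G]_{r-1}\circ[G]_1$ for $r\ge2$.
\end{proof}

The theorem is now a matter of combining the two lemmas.

\begin{proof}[\bf Proof of Theorem \ref{main}]
The first inequality follows from $|G|_r\subseteq[G]_r$.

For the third, suppose that $\mf(x_i)=[G]_{d+1}$ over $S/(x_i)$.
Then $G\in\mf(x_i)$, so Proposition \ref{period} provides a module $G'$ such that $G$ and $G'$ are syzygies of each other over $S/(x_i)$.
Lemma \ref{horse}(2) gives $\size\mf(x_i)\le d$.

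For the second, we may assume that $r:=\sup_i\{\size\mf(x_i)\}+1$ is finite.
Choose $S/(x_i)$-modules $G_i$ with $\mf(x_i)\subseteq|G_i|_r^{S/(x_i)}$.
In the notation of Lemma \ref{key}, define the $R$-module
$$
H=\bigoplus_{i=1}^n\bigl(\syz_{R_i}G_i\oplus R_i\oplus S/(y_{i-1})\bigr).
$$
Let $M\in\E$, and take $V_i$, $P_i$ and $C$ as in that lemma.
We have $V_i\in|G_i|_r^{R_i}$, so Lemma \ref{horse}(1) over $R_i$ yields
$$
\syz_{R_i}V_i\in|\syz_{R_i}G_i\oplus R_i|_r^{R_i}\subseteq|H|_r^R.
$$
As each $P_i$ lies in $|H|_1^R$, the exact sequence of Lemma \ref{key} shows that $C\in|H|_{r+1}^R$.
Since $M$ is a syzygy of $C$, Lemma \ref{horse}(1) over $R$ gives $M\in|\syz_RH\oplus R|_{r+1}^R$.
The module $H$ does not depend on $M$, and therefore $\size\E\le r$.
\end{proof}

\begin{rem}
Lemma \ref{key} uses only that $x_iV_i=0$ and $\pd_SV_i\le1$.
Hence the proof of the second inequality also gives
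$$
\size(\X_1\ast\cdots\ast\X_n)\le\sup_{1\le i\le n}\{\size\X_i\}+1
$$
for any subcategories $\X_i$ of $\mod S/(x_i)$ whose objects have projective dimension at most one over $S$.
Here $\X_1\ast\cdots\ast\X_n$ is defined by filtrations, as in the introduction.
\end{rem}

The corollary needs two published results on a local hypersurface $R$.
Write $\cm(R)$ for the category of maximal Cohen--Macaulay $R$-modules and $\lcm(R)$ for its stable category.
There is a triangle equivalence $\ds(R)\cong\lcm(R)$ by \cite[Theorem 4.4.1]{B}, and $\dim\lcm(R)=\dim\cm(R)=\radius\cm(R)$ by \cite[Proposition 3.5(3)]{dim}.
The deduction that follows is the one in \cite{ST}.

\begin{proof}[\bf Proof of Corollary \ref{curve}]
The Auslander--Buchsbaum formula gives $\mf(x_i)=\cm(S/(x_i))$.
Let $y_i$ and $R$ be as in Lemma \ref{key}, and filter a module $M\in\cm(R)$ by the submodules $M_i=(0:_My_i)$.
Multiplication by $y_{i-1}$ embeds $M_i/M_{i-1}$ in $(0:_Mx_i)\subseteq M$.
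So $M_i/M_{i-1}$ is a module with zero socle over the one-dimensional ring $S/(x_i)$, and thus belongs to $\cm(S/(x_i))$.
It follows that $\cm(R)\subseteq\E$.
By Theorem \ref{main} and the results just quoted,
$$
\dim\ds(R)=\radius\cm(R)\le\sup_{i}\{\dim\cm(S/(x_i))\}+1=\sup_{i}\{\dim\ds(S/(x_i))\}+1,
$$
as asserted.
\end{proof}

\end{document}
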